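\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\mass{\mathbf{M}}
\newcommand\F{\mathbf{F}}
\newcommand\calH{\mathcal{H}}
\newcommand\calR{\mathcal{R}}
\newcommand\calI{\mathcal{I}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\mm{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\newcommand\psie{\psi_{\mathrm e}}
\newcommand\LL{\mathbin{\llcorner}}
\newcommand\cur[1]{[\![#1]\!]}
\newcommand\weakstarto{\overset{\ast}{\rightharpoonup}}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Relaxation of functionals on currents with group multiplicity in every dimension, and the line tension of cubic crystals\\[5mm]}
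Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
Abstract: We determine the relaxation of energies on $k$-dimensional rectifiable chains in $\R^n$, $1\le k\le n-1$, whose density depends on the orientation and on a multiplicity in an abelian group. For lattice multiplicities the result holds for every finite nonnegative Borel density and on every open set, with no assumption of coercivity, growth or continuity. This extends a theorem of Conti, Garroni and Massaccesi on closed curves. We then compute the relaxed line tension of a cubic crystal for every Burgers vector in a coordinate plane. It equals the known convex lower bound if the sum of the components is even, and can be strictly larger if the sum is odd.
\end{minipage}
\end{center}

\section{Introduction}
Defects in ordered media often concentrate on sets of low dimension and carry a conserved charge in an abelian group $G$. For dislocations the sets are lines and $G$ is a lattice; for unoriented films they are surfaces and $G=\Z_2$. A defect of this kind is a rectifiable $k$-chain $T$, given by a set $\gamma\subset\R^n$, an orientation $\tau$ and a multiplicity $\theta:\gamma\to G$. A natural energy is
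\begin{equation}\label{energy}
E(T)=\int_\gamma\psi(\theta,\tau)\,d\calH^k .
\end{equation}
Splitting and faceting at small scales may lower this energy, so that it has to be relaxed.

Conti, Garroni and Massaccesi \cite[Theorem 3.1]{CGM} found the relaxation for $k=1$ and $G=\Z^m$. They treat closed currents in a bounded Lipschitz domain, weak-$*$ convergence, and finite Borel integrands with $\psi(b,t)\ge c|b|$. The relaxed energy is then obtained by replacing $\psi$ with its elliptic envelope $\bar\psi$, which is defined by a cell problem. Their lower bound uses the decomposition of a current into loops, which is special to curves.

In this paper we prove the same formula in all dimensions and codimensions (Theorem \ref{main}). For a lattice, or any finitely generated group with a word norm, the only hypothesis is that $\bar\psi$ be finite. This is automatic if $\psi$ is finite, and it cannot be omitted (Proposition \ref{example}). The domain is any open set, the chains may have boundary, and the lower bound holds under flat convergence with no bound on the masses. For integrands with $\psi(b,t)\le c|b|$ the proof covers every complete normed group.

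Several related results are known. In codimension one the theory goes back to Ambrosio and Braides \cite{AB}. Ellipticity was introduced by Almgren \cite{Alm}. For $G=\Z$ and continuous integrands $|b|\varphi(t)$ it implies lower semicontinuity \cite[5.1.5]{Fed}, and in higher codimension it is weaker than convexity \cite{BI}. For real multiplicities, Colombo, De Rosa, Marchese and Stuvard \cite{CDMS} treat subadditive densities $H(b)$, see also \cite{W1}. Bellettini and Marchese \cite{BM} treat products $H(b)\sigma(t)$ in which $\sigma$ has an integral geometric representation. In both papers the density is unchanged by relaxation; they allow an infinite slope of $H$ at $0$ in the usual flat topology, a case we do not cover. For curves, the theory of \cite{CGM} was extended to periodic media in \cite{GV}, and the limit of many dislocations was studied in \cite{CGMu,FG}.

Section \ref{secprel} collects the facts on chains that we need, and Section \ref{secrelax} contains the relaxation theorem. We use the blow-up method \cite{FM}, a comparison with Dirichlet problems on small balls as in \cite{BFM}, and slicing to adjust boundary values as in \cite{GV}. The main difficulty is that a correction of small mass can have arbitrarily large energy. We overcome it by an iteration which replaces any chain by one with the same boundary, in general position, and with energy controlled by the original mass.

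In Section \ref{seccubic} we turn to the line tension of cubic crystals. In \cite{CGM} its envelope is bounded below by a convex problem, and is computed for multiples of $e_i$ and $e_i\pm e_j$ when $n\le9$. We compute it for all $b\in\Z e_i+\Z e_j$ and all $n$. The formula contains a parity constraint, and shows that the convex bound is not sharp in general, already for $b=(2,1)$. We do not obtain a formula for Burgers vectors with three or more nonzero components.

\section{Preliminary results on $G$-valued chains}\label{secprel}
\subsection{Definitions and notation}
Throughout, $1\le k\le n-1$ and $G$ is an abelian group with a norm $|\cdot|$, that is, an even subadditive function which is positive except at $0$, where it vanishes. We assume that $G$ is complete. We write $\Gr$ for the set of unit simple $k$-vectors in $\R^n$. Balls are open. The integer current carried by the $k$-disc with center $x$, radius $r$ and orientation $t\in\Gr$ is $D_t(x,r)$. We set $D_t=D_t(0,1)$ and denote its area by $\omega_k$.

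A \emph{rectifiable $k$-chain} $T=\cur{\gamma,\tau,\theta}$ consists of a countably $k$-rectifiable Borel set $\gamma$, called the carrier, a Borel orientation $\tau:\gamma\to\Gr$, and a Borel multiplicity $\theta:\gamma\to G\setminus\{0\}$ with separable range. We require the measure $\|T\|=|\theta|\calH^k\LL\gamma$ to be finite; its total mass is $\mass(T)$. Null sets are ignored, $(\theta,\tau)$ is identified with $(-\theta,-\tau)$, and chains are added by adding multiplicities. Rectifiable chains are flat chains in the sense of Fleming, and so have a boundary $\partial T$.

For $U\subset\R^n$ open, $\calR_k(U)$ is the group of rectifiable $k$-chains with $\|T\|(\R^n\setminus U)=0$. The subgroup $\calI_k(U)$ consists of those with $\partial T\in\calR_{k-1}(U)$, and $\calI^c_k(U)$ of those which in addition have compact support in $U$. We omit $U$ if $U=\R^n$. For $T\in\calR_k(U)$ we set
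\[
\F_U(T)=\inf\{\mass(T-\partial S)+\mass(S):S\in\calI^c_{k+1}(U)\},\qquad \F=\F_{\R^n}.
\]
The function $\F_U$ is even, subadditive and bounded by $\mass$.

We use the following standard facts \cite{Fl,W1,W2,DH}. For $G=\Z^m$ they follow componentwise from \cite[Chapter 4]{Fed}.
\begin{itemize}
\item[(F1)] $\calR_k(U)$ is complete with respect to mass. If $S_i\in\calI_{k+1}(U)$ and $\sum_i(\mass(S_i)+\mass(\partial S_i))<\infty$, then $\sum_iS_i\in\calI_{k+1}(U)$, with boundary $\sum_i\partial S_i$.
\item[(F2)] An integral current $A$ and an element $b\in G$ define a chain $bA$, which is additive in each factor. One has $\partial(bA)=b\,\partial A$ and $\mass(bA)\le|b|\mass(A)$.
\item[(F3)] (Homotopy formula.) If $Z\in\calI^c_k(U)$, its translate by $v$ converges to $Z$ with respect to $\F_U$ as $v\to0$. Every $Z\in\calR_k$ with compact support and $\partial Z=0$ is the boundary of a cone in $\calI^c_{k+1}$.
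\item[(F4)] (Slicing.) If $S\in\calI_{k+1}$ and $x\in\R^n$, then
$\langle S,r\rangle=\partial(S\LL B_r(x))-(\partial S)\LL B_r(x)$
belongs to $\calR_k$ for almost every $r$, and $\int_0^\infty\mass(\langle S,r\rangle)\,dr\le c\,\mass(S)$.
\end{itemize}

For $T_j,T\in\calR_k(\Omega)$ we write \emph{$T_j\to T$ in $\Omega$} if for every ball $B\subset\subset\Omega$ there are $S_j\in\calI_{k+1}$ with
\begin{equation}\label{flatconv}
\mass(S_j)+\|T_j-T-\partial S_j\|(B)\to0 .
\end{equation}
This is local flat convergence. If $G=\Z^m$, we write $T_j\weakstarto T$ for the weak-$*$ convergence in $\Omega$ of the measures $\theta_j\otimes\tau_j\calH^k\LL\gamma_j$. For currents which are closed in $\Omega$, it is equivalent to \eqref{flatconv} together with a local bound on the masses \cite[Theorem 31.2]{Sim}.

A Borel set of $\sigma$-finite $\calH^k$ measure will be called \emph{thin}. Carriers are thin. We say that $T$ \emph{avoids} $\Sigma$ if $\|T\|(\Sigma)=0$. Since $k<n$, thin sets are Lebesgue negligible. If $\gamma$ and $\Sigma$ are thin, Fubini's theorem therefore gives
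\begin{equation}\label{generic}
\int_{\R^n}\calH^k((\gamma+v)\cap\Sigma)\,dv=\int_\Sigma\mathcal L^n(x-\gamma)\,d\calH^k(x)=0 .
\end{equation}
Thus almost every translate of a chain avoids a given thin set.

\subsection{Density}
We only need an approximation by discs which ignores the boundary. The argument is standard, compare \cite{CDMS}.

\begin{lemma}[Density]\label{density}
Let $T=\cur{\gamma,\tau,\theta}\in\calR_k(U)$.
\begin{enumerate}
\item\label{blowup} For $\|T\|$-almost every $x$ one has, as $r\to0$,
\[
\|T\|(B_r(x))=|\theta(x)|\omega_kr^k+o(r^k),\qquad
\F_U\big(T\LL B_r(x)-\theta(x)D_{\tau(x)}(x,r)\big)=o(r^k).
\]
\item\label{discs} Let $f:G\times\Gr\to[0,\infty)$ be Borel with $f(b,t)\le c|b|$, and let $\eps>0$. There are finitely many $b_i\in G$ and discs $D_i\subset\subset U$, with orientations $t_i$, such that
\[
\F_U\Big(T-\sum_ib_iD_i\Big)\le\eps,\qquad
\sum_if(b_i,t_i)\mass(D_i)\le\int_\gamma f(\theta,\tau)\,d\calH^k+\eps .
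\]
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{blowup}: The carrier is covered, up to a null set, by countably many oriented $C^1$ submanifolds. On each such manifold $M$, almost every point is a Lebesgue point of the multiplicity and a point where $\|T\|\LL(\R^n\setminus M)$ has $k$-density zero. Hence for almost every $x\in\gamma$ there is an $M$, oriented by $\tau(x)$ at $x$, with
\[
\|T-\theta(x)\cur M\|(B_r(x))=o(r^k).
\]
This gives the first formula. Let $M_r$ be the part of $M$ near $x$ which is a graph over $D_{\tau(x)}(x,r)$. It differs from $M\cap B_r(x)$ by a set of measure $o(r^k)$. The linear homotopy from the disc to the graph gives $\cur{M_r}-D_{\tau(x)}(x,r)=\partial A+A'$, where $A,A'$ are integral currents in $B_{2r}(x)$ of mass $o(r^k)$. We multiply by $\theta(x)$ to conclude.

\ref{discs}: Fix $\delta>0$. By \ref{blowup} and the differentiation theorem, for almost every $x\in\gamma$ all sufficiently small balls $B=B_r(x)\subset\subset U$ satisfy
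\begin{align*}
\F_U\big(T\LL B-\theta(x)D_{\tau(x)}(x,r)\big)&\le\delta\|T\|(B),\\
f(\theta(x),\tau(x))\,\omega_kr^k&\le\int_{\gamma\cap B}f(\theta,\tau)\,d\calH^k+\delta\|T\|(B).
\end{align*}
By the Vitali--Besicovitch theorem, finitely many disjoint balls of this type cover $U$ up to a set of $\|T\|$-measure $\delta$. It remains to sum over them and take $\delta(1+\mass(T))\le\eps$.
\end{proof}

\section{Relaxation}\label{secrelax}
\subsection{Main result}
An \emph{integrand} is a Borel function $\psi:G\times\Gr\to[0,\infty]$ with $\psi(0,t)=0$ and $\psi(-b,-t)=\psi(b,t)$. The symmetry is needed for \eqref{energy} to depend only on $T$. For $T\in\calR_k$ with compact support we define
\[
\mm(T)=\inf\{E(Z):Z\in\calR_k\text{ with compact support},\ \partial Z=\partial T\}.
\]
The \emph{$\calH^k$-elliptic envelope} of $\psi$ is
\begin{equation}\label{cell}
\bar\psi(b,t)=\frac1{\omega_k}\,\mm(bD_t),
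\end{equation}
and $\bar E$ is the functional \eqref{energy} with $\bar\psi$ in place of $\psi$. Clearly $\bar\psi\le\psi$, and by scaling $\mm(bD_t(x,r))=\omega_kr^k\bar\psi(b,t)$.

\begin{theorem}[Relaxation]\label{main}
Let $1\le k\le n-1$, and let $\psi$ be an integrand. Assume one of the following.
\begin{itemize}
\item[(a)] Every $b\in G$ is a sum of at most $c|b|$ elements of a fixed finite set $\mathcal A$, and $\bar\psi(a,t)<\infty$ for all $a\in\mathcal A$ and all oriented coordinate planes $t$.
\item[(b)] $\psi(b,t)\le c|b|$ for all $b,t$.
\end{itemize}
Then $\bar\psi$ is finite and continuous. For every open set $\Omega\subset\R^n$ and every $T\in\calR_k(\Omega)$ the following hold.
\begin{enumerate}
\item\label{lower} If $T_j\to T$ in $\Omega$, then $\bar E(T)\le\liminf_jE(T_j)$.
\item\label{upper} There are $S_j\in\calI_{k+1}(\Omega)$ with $\mass(S_j)\to0$ and $E(T+\partial S_j)\to\bar E(T)$.
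\item\label{bounded} $\bar E(T)$ is the infimum of $\liminf_jE(T_j)$ over all sequences $T_j\to T$ in $\Omega$ with $\partial T_j=\partial T$ and $\sup_j\mass(T_j)<\infty$.
\end{enumerate}
In particular $\bar E$ is lower semicontinuous, and $E$ is lower semicontinuous if and only if $\psi=\bar\psi$.
\end{theorem}

The condition on the group in (a) holds for $\Z^m$ with the Euclidean norm, for $\Z_p$, and for every finitely generated group with a word norm. For these groups the theorem applies to every finite integrand. It also applies to many infinite ones, for instance to those which admit only the multiplicities $\pm e_i$ and the coordinate directions. In the setting of \cite{CGM} it takes the following form.

\begin{corollary}\label{cor}
Let $G=\Z^m$, let $\psi$ be any finite integrand, and let $\Omega$ be open. If $T\in\calR_k(\Omega)$ is closed in $\Omega$, then
\begin{equation}\label{weakrelax}
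\bar E(T)=\inf\Big\{\liminf_{j\to\infty}E(T_j):T_j\in\calR_k(\Omega)\text{ closed in }\Omega,\ T_j\weakstarto T\Big\}.
\end{equation}
The infimum in \eqref{cell} does not change if $Z-bD_t$ is required to have compact support in $B_1(0)$.
\end{corollary}

The last assertion shows that for $k=1$ our $\bar\psi$ is the envelope of \cite{CGM}. Hence the case $k=1$ of the corollary is \cite[Theorem 3.1]{CGM}, without coercivity and without assumptions on $\Omega$.

The proof starts from an approximation of $T$ in which small errors in the boundary are tolerated (Lemma \ref{approx}). These errors are removed in Lemma \ref{exact}. It follows that $\mm$ is Lipschitz continuous in the flat norm (Lemma \ref{lip}), which gives both the continuity of $\bar\psi$ and the lower bound.

\subsection{Proof of the upper bound}
For $\lambda\in[0,1]$ we set $\psi_\lambda(b,t)=\psi(b,t)+\lambda|b|$. The corresponding objects are denoted by $E_\lambda=E+\lambda\mass$, $\mm_\lambda$, $\bar\psi_\lambda$ and $\bar E_\lambda$. Every competitor in \eqref{cell} has finite mass. Therefore $\bar\psi_\lambda\downarrow\bar\psi$ as $\lambda\downarrow0$, and $\bar\psi_1$ is finite wherever $\bar\psi$ is. In both cases (a) and (b) we obtain a constant $c_1$ with the following property: for every $b\in G$ and every oriented coordinate plane $t$ there is a finite decomposition
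\begin{equation}\label{hyp}
b=\sum_ia_i\qquad\text{with}\qquad\sum_i\bar\psi_1(a_i,t)\le c_1|b| .
\end{equation}
Only \eqref{hyp} will be used. For $U$ open and $T\in\calR_k(U)$ we define
\begin{equation}\label{Phi}
\Phi_\lambda(T,U)=\sup_{\eps>0}\,\inf\{E_\lambda(Z):Z\in\calI^c_k(U),\ \F_U(T-Z)<\eps\}.
\end{equation}

\begin{lemma}\label{approx}
\begin{enumerate}
\item\label{subadd} The value in \eqref{Phi} does not change if $Z$ is required to avoid a given thin set. The function $\Phi_\lambda(\cdot,U)$ is subadditive, and lower semicontinuous with respect to $\F_U$.
\item\label{flatpiece} If $A\subset U$ is a bounded, relatively open subset of an affine $k$-plane oriented by $t$, then $\Phi_\lambda(b\cur A,U)\le\bar\psi_\lambda(b,t)\calH^k(A)$.
\item\label{growth} $\Phi_\lambda(T,U)\le c_0\mass(T)$, where $c_0$ depends only on $c_1$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{subadd}: Translations preserve $E_\lambda$, so the first assertion follows from (F3) and \eqref{generic}. Given approximations $Z$ of $T$ and $Z'$ of $T'$, we can thus assume that $Z'$ avoids the carrier of $Z$. Then $E_\lambda(Z+Z')=E_\lambda(Z)+E_\lambda(Z')$, which proves subadditivity. Lower semicontinuity is immediate from \eqref{Phi}.

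\ref{flatpiece}: Let $Z$ be a competitor for $\mm_\lambda(bD_t)$ with finite energy. By (F3), $Z=bD_t+\partial S$ with $S\in\calI^c_{k+1}$. Given $\delta>0$, we choose finitely many disjoint discs $D_t(x_i,r_i)\subset\subset A$, with $r_i\le\delta$, which cover $A$ up to measure $\delta$. We take them so small that the maps $y\mapsto x_i+r_iy$ send the supports of $Z$ and $S$ into $U$. Let $Z_i\in\calI^c_k(U)$ be the images of $Z$ under these maps. Since $\sum_i\omega_kr_i^k\le\calH^k(A)$,
\[
\F_U\Big(b\cur A-\sum_iZ_i\Big)\le|b|\delta+\sum_ir_i^{k+1}\mass(S)\le\delta\Big(|b|+\frac{\calH^k(A)}{\omega_k}\mass(S)\Big).
\]
On the other hand, by subadditivity,
\[
\Phi_\lambda\Big(\sum_iZ_i,U\Big)\le\sum_iE_\lambda(Z_i)\le\frac{\calH^k(A)}{\omega_k}E_\lambda(Z).
\]
We let $\delta\to0$, use lower semicontinuity, and take the infimum over $Z$.

\ref{growth}: It suffices to treat $\lambda=1$. If $A\subset U$ is a cube parallel to a coordinate plane, then \eqref{hyp}, \ref{subadd} and \ref{flatpiece} give $\Phi_1(b\cur A,U)\le c_1|b|\calH^k(A)$.

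Next let $D\subset\subset U$ be a disc. The deformation theorem for integral currents \cite[4.2.9]{Fed} gives $D=P_h+Q_h+\partial A_h$, where $P_h$ is an integer combination of $k$-faces of the cubic grid of size $h$, and
\[
\mass(P_h)\le c_n\big(\mass(D)+h\mass(\partial D)\big),\qquad\mass(Q_h)+\mass(A_h)=O(h).
\]
All these integral currents are supported within distance $2nh$ of $D$. Hence $\F_U(bD-bP_h)\to0$ as $h\to0$, and $\Phi_1(bP_h,U)\le c_1|b|\mass(P_h)$. We obtain $\Phi_1(bD,U)\le c_nc_1|b|\mass(D)$. The general case follows from \ref{subadd} and Lemma \ref{density}\ref{discs} with $f(b,t)=|b|$.
\end{proof}

We now correct the error in \eqref{Phi} by approximating it in turn, and iterate. Each correction is placed so that it does not overlap the previous ones.

\begin{lemma}[Exact boundary values]\label{exact}
Let $T\in\calR_k(U)$, $\lambda\in[0,1]$, $\eps>0$, and let $\Sigma$ be thin. There is $S\in\calI_{k+1}(U)$ such that $T+\partial S$ avoids $\Sigma$ and
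\[
\mass(S)\le\eps,\qquad E_\lambda(T+\partial S)\le\Phi_\lambda(T,U)+\eps .
\]
\end{lemma}
\begin{proof}
Let $\delta>0$, $\delta_i=2^{-i}\delta$ and $R_0=T$. Using \eqref{Phi} and Lemma \ref{approx}, we choose inductively $Z_i\in\calI^c_k(U)$, $S_i\in\calI^c_{k+1}(U)$ and $R_{i+1}\in\calR_k(U)$, for $i\ge0$, such that
\begin{equation}\label{iter}
R_i+\partial S_i=Z_i+R_{i+1},\qquad\mass(R_{i+1})+\mass(S_i)\le\delta_i .
\end{equation}
We require that $Z_i$ avoid $\Sigma$ and the carriers of $Z_0,\dots,Z_{i-1}$, and that
\[
E_\lambda(Z_0)\le\Phi_\lambda(T,U)+\delta_0,\qquad
E_1(Z_i)\le c_0\mass(R_i)+\delta_i\quad\text{for }i\ge1 .
\]
Since $E_1\ge\mass$, the series $\sum_i\mass(Z_i)$ converges. By \eqref{iter} so does $\sum_i\mass(\partial S_i)$. By (F1), $S=\sum_iS_i$ belongs to $\calI_{k+1}(U)$, and $\mass(S)\le2\delta$. Summing \eqref{iter} gives $T+\partial S=\sum_iZ_i$. This chain avoids $\Sigma$, and its summands have essentially disjoint carriers. Therefore
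\[
E_\lambda(T+\partial S)=\sum_iE_\lambda(Z_i)\le\Phi_\lambda(T,U)+2(c_0+1)\delta .
\]
We take $\delta=\eps/(2c_0+2)$.
\end{proof}

\begin{lemma}[Cell problem]\label{lip}
Let $\lambda\in[0,1]$.
\begin{enumerate}
\item\label{mlip} If $T,T'\in\calR_k$ have compact support, then $\mm_\lambda(T)\le c_0\mass(T)$ and $|\mm_\lambda(T)-\mm_\lambda(T')|\le c_0\F(T-T')$.
\item\label{psilip} $\bar\psi_\lambda(b,t)\le c_0|b|$ and $|\bar\psi_\lambda(b,t)-\bar\psi_\lambda(b',t')|\le c_0|b-b'|+c|b|\,|t-t'|$.
\item\label{msub} For finitely many sets $A_i$ as in Lemma \ref{approx}\ref{flatpiece}, which may overlap,
$\mm(\sum_ib_i\cur{A_i})\le\sum_i\bar\psi(b_i,t_i)\calH^k(A_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{mlip}: Applying Lemma \ref{exact} in a large ball $U$ we find
\begin{equation}\label{mPhi}
\mm_\lambda(T)\le\Phi_\lambda(T,U)\le c_0\mass(T).
\end{equation}
Let $Z$ be a competitor for $\mm_\lambda(T)$, let $S\in\calI^c_{k+1}$, and set $R=T'-T-\partial S$. We apply Lemma \ref{exact} to $R$, in a large ball, with $\Sigma$ the carrier of $Z$. This gives a compactly supported $W$ which avoids $\Sigma$, with $\partial W=\partial R$ and $E_\lambda(W)\le c_0\mass(R)+\eps$. Since $\partial(Z+W)=\partial T'$,
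\[
\mm_\lambda(T')\le E_\lambda(Z+W)\le E_\lambda(Z)+c_0\mass(R)+\eps .
\]
We take the infimum over $Z$, $S$ and $\eps$, and exchange $T$ and $T'$.

\ref{psilip}: There is a rotation within distance $c|t-t'|$ of the identity which maps $D_t$ to $D_{t'}$. The homotopy formula and (F2) give
$\F(bD_t-b'D_{t'})\le\omega_k|b-b'|+c|b|\,|t-t'|$, and we apply \ref{mlip}.

\ref{msub}: This follows from \eqref{mPhi} and Lemma \ref{approx}\ref{subadd}, \ref{flatpiece}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
By Lemma \ref{lip}\ref{psilip} the function $\bar\psi_\lambda$ is continuous and can be used as $f$ in Lemma \ref{density}\ref{discs}. Together with Lemma \ref{approx}\ref{subadd}, \ref{flatpiece} this gives $\Phi_\lambda(T,\Omega)\le\bar E_\lambda(T)$. Lemma \ref{exact} then yields $S_j\in\calI_{k+1}(\Omega)$ with
\begin{equation}\label{recovery}
\mass(S_j)\le\frac1j,\qquad
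E(T+\partial S_j)+\lambda\mass(T+\partial S_j)\le\bar E_\lambda(T)+\frac1j .
\end{equation}
For $\lambda=0$ this is the upper bound in \ref{upper}. For $\lambda>0$ the chains $T+\partial S_j$ have bounded mass. Since $\bar E_\lambda(T)\to\bar E(T)$ as $\lambda\to0$ by dominated convergence, we obtain the upper bound in \ref{bounded}.
\end{proof}

\subsection{Proof of the lower bound}
\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $T_j\to T$ in $\Omega$. Passing to a subsequence, we can assume that $E(T_j)$ has a finite limit and that the measures $\nu_j=\psi(\theta_j,\tau_j)\calH^k\LL\gamma_j$ converge weakly-$*$ in $\Omega$ to a measure $\nu$. Then $\nu(\Omega)\le\lim_jE(T_j)$.

Fix $x\in\Omega$ and a ball $B_\rho(x)\subset\subset\Omega$, and write $B_r=B_r(x)$. Let $S_j$ be as in \eqref{flatconv} for $B_\rho$, and set $R_j=T_j-T-\partial S_j$. Along a further subsequence, which does not affect $\nu$, we have $\sum_j\mass(S_j)<\infty$. By (F4), $\mass(\langle S_j,r\rangle)\to0$ for almost every $r<\rho$. For these radii
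\[
(T_j-T)\LL B_r=R_j\LL B_r-\langle S_j,r\rangle+\partial(S_j\LL B_r),
\]
so that $\F((T_j-T)\LL B_r)\to0$. Lemma \ref{lip}\ref{mlip} gives
\begin{equation}\label{mnu}
\mm(T\LL B_r)=\lim_j\mm(T_j\LL B_r)\le\limsup_j\nu_j(B_r)\le\nu(\overline B_r).
\end{equation}
By Lemma \ref{density}\ref{blowup} and again Lemma \ref{lip}\ref{mlip}, for $\|T\|$-almost every $x$
\[
\mm(T\LL B_r)=\omega_kr^k\,\bar\psi(\theta(x),\tau(x))+o(r^k).
\]
We divide \eqref{mnu} by $\|T\|(\overline B_r)=|\theta(x)|\omega_kr^k+o(r^k)$ and let $r\to0$ along the admissible radii. The Besicovitch differentiation theorem shows that
\[
\frac{d\nu}{d\|T\|}\ge\frac{\bar\psi(\theta,\tau)}{|\theta|}\qquad\|T\|\text{-almost everywhere}.
\]
Integration gives $\nu(\Omega)\ge\bar E(T)$. This proves \ref{lower}, and completes the proof of \ref{upper} and \ref{bounded}.

It remains to prove the last two assertions. If $T_j\to T$, by \ref{upper} we find $T_j'=T_j+\partial S_j'$ with $\mass(S_j')\le1/j$ and $E(T_j')\le\bar E(T_j)+1/j$. Then $T_j'\to T$, and \ref{lower} shows that $\bar E$ is lower semicontinuous. Conversely, if $E$ is lower semicontinuous, then \ref{upper} applied to a small disc gives $\psi\le\bar\psi$.
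\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Formula \eqref{weakrelax} follows from \ref{lower}, \ref{bounded} and the relation between the two convergences recalled after \eqref{flatconv}. For $s<1$ we apply \ref{upper} to $bD_t(0,s)$ in $B_s(0)$, and add the annulus $b(D_t-D_t(0,s))$. The resulting competitors agree with $bD_t$ outside $\overline B_s(0)$. Their energies converge to $\omega_k(s^k\bar\psi(b,t)+(1-s^k)\psi(b,t))$, and we let $s\to1$.
\end{proof}

If the finiteness of $\bar\psi$ is dropped, the relaxation need not be an integral functional at all.

\begin{proposition}\label{example}
Let $n=2$, $k=1$, $G=\Z$ and $\Omega=(-1,1)^2$. Set $\psi(\pm1,\pm e_1)=1$ and $\psi(\pm2,\pm e_2)=2$, for all choices of signs, and $\psi(b,t)=\infty$ for the other pairs with $b\ne0$. Then the right-hand side of \eqref{weakrelax} is not of the form \eqref{energy} for any integrand.
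\end{proposition}
\begin{proof}
Suppose that it has a density $f$. A horizontal line of multiplicity $2$ is a limit of two lines of multiplicity $1$, so $f(2,\pm e_1)\le2$. Clearly also $f(2,\pm e_2)\le2$. A square loop $T$ with sides of length $s$ parallel to the axes and with multiplicity $2$ therefore has relaxed energy at most $8s$.

Let $T_j\weakstarto T$ be closed in $\Omega$ and of finite energy. Each $T_j$ is the rotated gradient of some $u_j\in BV(\Omega;\Z)$. The parity of $u_j$ jumps exactly on the horizontal part of $T_j$, and so depends only on $x_2$. The horizontal part is thus a union of segments which cross all of $\Omega$. It is nonzero for large $j$, because that of $T$ is. Hence $E(T_j)\ge2$ for large $j$, a contradiction if $s<1/4$.
\end{proof}

\section{Explicit relaxation for dislocations in cubic crystals}\label{seccubic}
\subsection{The relaxed line energy}
We take $k=1$, $G=\Z^n$ and the line tension studied in \cite[Section 4]{CGM},
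\begin{equation}\label{cubic}
\psi(b,t)=|b|^2+\eta(b\cdot t)^2,\qquad\eta\in[0,1].
\end{equation}
Let $\psie(b,z)=|z|\psi(b,z/|z|)$, with $\psie(b,0)=0$. This function is even and positively one-homogeneous in $z$. It is also subadditive, hence convex, by \cite[Lemma 4.2]{CGM}. We set
\[
\alpha_1=e_1,\quad\alpha_2=e_2,\quad\alpha_3=e_1+e_2,\quad\alpha_4=e_1-e_2,\qquad h_i=\psie(\alpha_i,\cdot).
\]

\begin{theorem}\label{explicit}
Let $n\ge2$, $|t|=1$ and $b=b_1e_1+b_2e_2$ with $b_1,b_2\in\Z$. Let $\kappa\in\{0,1\}$ be the parity of $b_1+b_2$. Then
\begin{equation}\label{formula}
\bar\psi(b,t)=\min\big\{h_1(z_1)+h_1(z_1')+h_2(z_2)+h_2(z_2')+h_3(z_3)+h_4(z_4)\big\},
\end{equation}
where the minimum is over all six-tuples of vectors in $\R^n$ with
\begin{equation}\label{constraints}
\begin{aligned}
z_1+z_1'+z_3+z_4&=b_1t,\\
z_2+z_2'+z_3-z_4&=b_2t,\\
z_1-z_1'+z_2-z_2'&=\kappa t .
\end{aligned}
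\end{equation}
\end{theorem}

The minimum exists because $h_i(z)\ge|z|$. By symmetry the theorem applies to every coordinate plane. For $n=2$ it determines $\bar\psi$ completely.

\subsection{Lower bound on the relaxation}
We first reduce to the four multiplicities $\alpha_i$.

\begin{lemma}\label{split}
For each $\theta\in\Z^n$ there are integers $N_1,\dots,N_4$ with $|N_i|\le|\theta|$ such that
\[
\sum_iN_i\alpha_i=\theta_1e_1+\theta_2e_2,\qquad
\sum_i|N_i|\,\psi(\alpha_i,\tau)\le\psi(\theta,\tau)\quad\text{for all unit vectors }\tau .
\]
\end{lemma}
\begin{proof}
Let $\beta=\theta_1e_1+\theta_2e_2$, and let $p\ge q$ be the numbers $|\theta_1|,|\theta_2|$ in decreasing order. The case $p=0$ is trivial. If $p\ge2$ we take $(N_1,N_2,N_3,N_4)=(\theta_1,\theta_2,0,0)$. The sum is then at most $p+q+\eta p\le p^2+q^2\le\psi(\theta,\tau)$.

If $p=1$, then $\beta=\pm\alpha_i$ for some $i$, and it suffices to check $\psi(\beta,\tau)\le\psi(\theta,\tau)$. We argue as in \cite[Lemma 4.3]{CGM}. We can assume $a=\theta-\beta\ne0$, so that $a\cdot\beta=0$ and $|\beta|\le\sqrt2|a|$. With $x=|a\cdot\tau|/|a|$,
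\[
\psi(\theta,\tau)-\psi(\beta,\tau)\ge\eta|a|^2\big(1+x^2-2\sqrt2\,x\sqrt{1-x^2}\big)
=\eta|a|^2\big(\sqrt2\,x-\sqrt{1-x^2}\big)^2.\qedhere
\]
\end{proof}

The third constraint in \eqref{constraints} comes from orienting the part of the current with odd multiplicity, a classical device in the theory of flows on graphs \cite{Tu}.

\begin{proof}[Proof of the lower bound in Theorem \ref{explicit}]
Let $Z=\cur{\gamma,\tau,\theta}$ have compact support and boundary $b(\delta_t-\delta_0)$. Testing with linear functions gives $\int_\gamma\theta\otimes\tau\,d\calH^1=b\otimes t$. Let $\gamma^o\subset\gamma$ be the set where $\theta_1+\theta_2$ is odd.

\emph{Step 1.} We claim that there is a Borel function $s:\gamma\to[-1,1]$, vanishing outside $\gamma^o$, with $\int_\gamma s\tau\,d\calH^1=\kappa t$. If $\kappa=0$ we take $s=0$. Let $\kappa=1$. The integrals $\int_\gamma s\tau\,d\calH^1$ form a compact convex set with support function $\xi\mapsto\int_{\gamma^o}|\xi\cdot\tau|\,d\calH^1$. It therefore suffices to prove
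\begin{equation}\label{odd}
\int_{\gamma^o}|\xi\cdot\tau|\,d\calH^1\ge|\xi\cdot t|\qquad\text{for all }\xi\in\R^n .
\end{equation}
Consider the integer current with multiplicity $\theta_1+\theta_2$, and its push-forward under $x\mapsto\xi\cdot x$. By the constancy theorem this is $(b_1+b_2)\cur{0,\xi\cdot t}$. Its multiplicity at almost every $y$ is a finite signed sum of the values of $\theta_1+\theta_2$ at points of $\gamma\cap\{\xi\cdot x=y\}$. For almost every $y$ between $0$ and $\xi\cdot t$ the sum is odd, so one of these points lies in $\gamma^o$. The area formula gives \eqref{odd}.

\emph{Step 2.} Let $N_i:\gamma\to\Z$ be obtained by applying Lemma \ref{split} to $\theta(x)$. On $\gamma^o$ the sum $N_1+N_2$ is odd, so $N_1$ and $N_2$ do not both vanish. We can therefore write $s=s_1+s_2$ with Borel functions obeying $|s_i|\le|N_i|$. For $i=1,2$ and $l=3,4$ we define
\[
z_i=\int_\gamma\frac{N_i+s_i}2\,\tau\,d\calH^1,\qquad
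z_i'=\int_\gamma\frac{N_i-s_i}2\,\tau\,d\calH^1,\qquad
z_l=\int_\gamma N_l\tau\,d\calH^1 .
\]
These vectors satisfy \eqref{constraints}. Since $|N_i+s_i|+|N_i-s_i|=2|N_i|$, Jensen's inequality bounds the sum in \eqref{formula} by
\[
\int_\gamma\sum_{i=1}^4|N_i|\,\psi(\alpha_i,\tau)\,d\calH^1\le E(Z).
\]
We take the infimum over $Z$.
\end{proof}

\subsection{Upper bound by periodic networks}
The competitors are periodic coverings of a finite graph, as in the description of crystal nets in \cite{KS}. The next lemma holds for $k=1$, any lattice $G$, and any integrand covered by Theorem \ref{main}.

\begin{lemma}\label{network}
Let $b\in G$ and $|t|=1$. Consider a finite oriented graph in which each edge $\ell$, going from $\ell^-$ to $\ell^+$, carries a multiplicity $\theta_\ell\in G$ and a vector $z_\ell\in\R^n$. Assume that
\begin{enumerate}
\item\label{kirch} at each vertex the incoming and the outgoing multiplicities have the same sum;
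\item\label{periods} the signed sum of the $z_\ell$ along each cycle belongs to $\Z t$;
\item\label{average} $\sum_\ell\theta_\ell\otimes z_\ell=b\otimes t$.
\end{enumerate}
Then $\bar\psi(b,t)\le\sum_\ell\psie(\theta_\ell,z_\ell)$.
\end{lemma}
\begin{proof}
Summing the $z_\ell$ along a spanning forest and using \ref{periods}, we find points $x_v\in\R^n$ and integers $n_\ell$ with $z_\ell=x_{\ell^+}-x_{\ell^-}+n_\ell t$. By \ref{kirch}, $\sum_\ell\theta_\ell\otimes(x_{\ell^+}-x_{\ell^-})=0$. Hence \ref{average} gives $b=\sum_\ell n_\ell\theta_\ell$. Again by \ref{kirch}, the chains
\[
P=\sum_\ell\theta_\ell\cur{x_{\ell^-},x_{\ell^+}+n_\ell t},\qquad
P'=\sum_\ell\theta_\ell\cur{x_{\ell^+},x_{\ell^+}+n_\ell t}
\]
have the same boundary. Let $P_J$ and $P_J'$ be the sums of their translates by $0,t,\dots,(J-1)t$. Up to a chain of mass bounded independently of $J$, $P'_J$ equals $\sum_\ell n_\ell\theta_\ell\cur{x_{\ell^+},x_{\ell^+}+Jt}$. Joining the endpoints of these segments to $0$ and to $Jt$, we obtain polyhedral chains $R_J$ with
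\[
\partial(P_J+R_J)=b(\delta_{Jt}-\delta_0),\qquad\sup_J\mass(R_J)<\infty .
\]
Lemma \ref{lip}\ref{mlip}, \ref{msub} and $\bar\psi\le\psi$ give
\[
J\bar\psi(b,t)=\mm(P_J+R_J)\le J\sum_\ell\psie(\theta_\ell,z_\ell)+c_0\mass(R_J).
\]
We divide by $J$ and let $J\to\infty$.
\end{proof}

We apply the lemma to the complete graph on four vertices. This graph underlies the construction for $b=e_1+e_2$ in \cite[Lemma 4.5]{CGM}. Here its cycles are allowed to have arbitrary periods.

\begin{proof}[Proof of the upper bound in Theorem \ref{explicit}]
Given vectors satisfying \eqref{constraints}, we label the edges as follows.
\[
\begin{array}{c|cccccc}
\ell&v_2\to v_1&v_0\to v_3&v_0\to v_2&v_3\to v_1&v_1\to v_0&v_3\to v_2\\\hline
\theta_\ell&e_1&e_1&e_2&e_2&e_1+e_2&e_1-e_2\\
z_\ell&z_1&z_1'&z_2&z_2'&z_3&z_4
\end{array}
\]
Condition \ref{kirch} of Lemma \ref{network} holds by inspection, and \ref{average} amounts to the first two constraints. The cycles are generated by the three triangles through $v_0$. By \eqref{constraints} the sums along them are
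\begin{align*}
z_1+z_2+z_3&=\tfrac12(b_1+b_2+\kappa)\,t,\\
z_1'+z_2'+z_3&=\tfrac12(b_1+b_2-\kappa)\,t,\\
z_1'+z_4-z_2&=\tfrac12(b_1-b_2-\kappa)\,t .
\end{align*}
The three coefficients are integers by the choice of $\kappa$. Thus \ref{periods} holds, and the lemma gives the upper bound.
\end{proof}

\subsection{Comparison with the convex lower bound}
For $b\in\Z e_1+\Z e_2$ let
\[
g(b,t)=\min\Big\{\sum_{i=1}^4h_i(y_i):y_i\in\R^n,\ \sum_{i=1}^4\alpha_i\otimes y_i=b\otimes t\Big\}.
\]
The lower bound in \cite[Proposition 4.1]{CGM} is the same minimum with a larger finite set of multiplicities. By Lemma \ref{split} and the subadditivity of the $h_i$, the additional multiplicities do not lower it. Hence that bound equals $g$.

\begin{proposition}\label{gap}
If $b_1+b_2$ is even, then $\bar\psi(b,t)=g(b,t)$. If $n=2$, $\eta=1$, $b=2e_1+e_2$ and $t=(e_1-e_2)/\sqrt2$, then
\[
g(b,t)<\bar\psi(b,t)=\frac72 .
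\]
\end{proposition}
\begin{proof}
Subadditivity and \eqref{formula} give $\bar\psi\ge g$. If $\kappa=0$, the choice $z_i=z_i'=y_i/2$ for $i=1,2$, $z_3=y_3$, $z_4=y_4$ gives the opposite inequality.

For the example let $u=(e_1+e_2)/\sqrt2$. One computes
\[
h_1(t)=\tfrac32,\qquad h_3(t)=2,\qquad Dh_1(t)=u+\tfrac32t,\qquad Dh_3(t)=2t .
\]
Taking $z_1=z_3=t$ and the other vectors zero shows $\bar\psi(b,t)\le7/2$. For the converse we use
\begin{align*}
h_1(z_1)&\ge(u+\tfrac32t)\cdot z_1,&h_1(z_1')&\ge t\cdot z_1',&h_3(z_3)&\ge2t\cdot z_3,\\
h_2(z_2')&\ge(-u+\tfrac12t)\cdot z_2',&h_2(z_2)&\ge t\cdot z_2,&h_4(z_4)&\ge(u+\tfrac12t)\cdot z_4 .
\end{align*}
The first inequality holds by convexity, and those in the last two columns follow from $h_i(z)\ge|\alpha_i|^2|z|$. For the remaining one, note that $-u+\frac12t=-(e_1+3e_2)/(2\sqrt2)$. Its product with a unit vector $\xi$ is at most $\frac12+\sqrt2|\xi_2|\le1+\xi_2^2=h_2(\xi)$.

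The sum of the six right-hand sides is obtained by multiplying the three lines of \eqref{constraints} by $\frac12u+\frac54t$, $-\frac12u+\frac34t$ and $\frac12u+\frac14t$, respectively, and adding. It therefore equals $2\cdot\frac54+\frac34+\frac14=\frac72$.

Finally, let $d=(24u+7t)/25$, a unit vector. For $\eps\ge0$ the choice
\[
y_1=t-2\eps d,\qquad y_2=0,\qquad y_3=t+\eps d,\qquad y_4=\eps d
\]
is admissible for $g(b,t)$. Its cost is $7/2$ at $\eps=0$, with right derivative
\[
-(2u+t)\cdot d+h_4(d)=-\frac{55}{25}+2+\frac{98}{625}=-\frac{27}{625}<0 .
\]
Hence $g(b,t)<7/2$.
\end{proof}

In this example $\bar\psi(2b,t)=2g(b,t)<2\bar\psi(b,t)$. Two dislocations with Burgers vector $(2,1)$ can thus form a joint microstructure which is strictly cheaper than relaxing each of them separately.

\begin{thebibliography}{99}
\bibitem{Alm} F.~J. Almgren, Jr., \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems among surfaces of varying topological type and singularity structure}, Ann. of Math. 87 (1968), 321--391.
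\bibitem{AB} L. Ambrosio and A. Braides, \emph{Functionals defined on partitions in sets of finite perimeter I, II}, J. Math. Pures Appl. 69 (1990), 285--305 and 307--333.
\bibitem{BM} M. Bellettini and A. Marchese, \emph{A model of anisotropic branched optimal transport}, arXiv:2604.17123.
\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, \emph{A global method for relaxation}, Arch. Rational Mech. Anal. 145 (1998), 51--98.
\bibitem{BI} D. Burago and S. Ivanov, \emph{Gaussian images of surfaces and ellipticity of surface area functionals}, Geom. Funct. Anal. 14 (2004), 469--490.
\bibitem{CDMS} M. Colombo, A. De Rosa, A. Marchese and S. Stuvard, \emph{On the lower semicontinuous envelope of functionals defined on polyhedral chains}, Nonlinear Anal. 163 (2017), 201--215.
\bibitem{CGM} S. Conti, A. Garroni and A. Massaccesi, \emph{Modeling of dislocations and relaxation of functionals on 1-currents with discrete multiplicity}, Calc. Var. Partial Differential Equations 54 (2015), 1847--1874; arXiv:1409.6084.
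\bibitem{CGMu} S. Conti, A. Garroni and S. M\"uller, \emph{Dislocation microstructures and strain-gradient plasticity with one active slip plane}, arXiv:1512.03076.
\bibitem{DH} T. De Pauw and R. Hardt, \emph{Rectifiable and flat $G$ chains in a metric space}, Amer. J. Math. 134 (2012), 1--69.
\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Fl} W.~H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. 121 (1966), 160--186.
\bibitem{FM} I. Fonseca and S. M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992), 1081--1098.
\bibitem{FG} M. Fortuna and A. Garroni, \emph{Homogenization of line tension energies}, arXiv:2304.12132.
\bibitem{GV} A. Garroni and P. Vermicelli, \emph{Homogenization of energies defined on $1$-rectifiable currents}, arXiv:2009.08659.
\bibitem{KS} M. Kotani and T. Sunada, \emph{Standard realizations of crystal lattices via harmonic maps}, Trans. Amer. Math. Soc. 353 (2001), 1--20.
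\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{Tu} W.~T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. 6 (1954), 80--91.
\bibitem{W1} B. White, \emph{The deformation theorem for flat chains}, Acta Math. 183 (1999), 255--271.
\bibitem{W2} B. White, \emph{Rectifiability of flat chains}, Ann. of Math. 150 (1999), 165--184.
\end{thebibliography}
\end{document}
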